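# A Short Proof of the Γ-Polymatroid Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Shomroni's gap theorem for polymatroids on Stallings core graphs, in its general form, with no invariance hypothesis. The theorem has two cases, non-cyclic subgroups and non-power words, and one argument proves both. We trace the whole graph by a single non-power word, order the positions in this word by its cyclic conjugates, and apply the chain rule.

## 1. Introduction

Let $\mathbf F$ be a free group with a finite basis $B$. Shomroni [Sho1] introduced polymatroids on Stallings core graphs and proved a gap theorem for their Euler characteristic. Its applications include Reiter's conjecture on word-random subgroups of finite groups, new bounds on Bowen's $f$-invariant, and a special case of the Hanna Neumann conjecture. We derive this theorem (Theorem 1.4) from three elementary facts, all proved below:

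- the marginal values of a polymatroid decrease and telescope;
- the core graph of a non-cyclic subgroup has a closed path that crosses every edge and reads a cyclically reduced non-power word;
- $\mathbf F$ has a total order that is invariant under conjugation.

#### Words and stackings

For a single word, the theorem extends Wise's $w$-cycle conjecture, proved by Helfer and Wise [HW16] and by Louder and Wilton [LW17]. The proof in [Sho1, Corollary 3.24] applies the chain rule along a *stacking*, that is, an order on the vertices that the edges of each label preserve. It quotes the existence of stackings from [LW17], where they are built using towers of cyclic covers.

We keep Shomroni's chain rule computation [Sho1, Proposition 3.6 and Lemma 3.22], which descends from [LW17] and from Duncan and Howie [DH91]. In place of the towers, we compare the cyclic conjugates of the word in Magnus' order. This device is known in the theory of ordered groups, where it orders the cosets of a centralizer; see [ADS15] and [LNV23] for closely related statements.

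#### Non-cyclic subgroups

Most of the work in [Sho1, Section 3] goes into the non-cyclic case. Shearer's inequality allows one to pass to a subgroup. A non-cyclic stackable subgroup is then constructed [Sho1, Lemma 3.16] using $\mathbb Z$-towers, algebraic extensions and retracts of $[\mathbf F,\mathbf F]$.

A second proof, credited there to ChatGPT 6, appears in [Sho2, Theorem 1.5]. It uses an uncrossing lemma for optimal partitions to write the Euler characteristic as an integral of Euler characteristics of quotient graphs. It is stated for invariant polymatroids only, and for these it multiplies the gap by $\overline\pi(H)-1$, where $\overline\pi(H)$ is the least rank of a subgroup containing $H$. We do not recover this stronger bound. The factor vanishes for cyclic $H$, so words still require a separate theorem [Sho2, Theorem 1.8]. We have not examined the proof given there for words, and we claim no priority for that case.

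Our main observation is that *the non-cyclic case needs no separate argument*. A closed path that crosses every edge sees the whole Euler characteristic. If the rank is at least $2$, the path must also visit some vertex twice, and one of the two visits has marginal value zero. In the case of a word, one vanishing marginal value is all that the tightness hypothesis is used for.

### The Γ-polymatroid theorem

The following definitions are those of [Sho1].

**Definition 1.1.** A **Stallings core graph** is a non-empty finite connected directed graph $\Gamma=(V,E)$, with edges labeled by $B$, that satisfies two conditions:

- every vertex has degree at least $2$, where a loop counts twice;
- for each $b\in B$, the source and target maps $\mathfrak s,\mathfrak t\colon E\to V$ are injective on the set $E_b$ of edges labeled $b$.

Each edge in $E_b$ has two orientations, which read $b$ and $b^{-1}$. Distinct oriented edges leaving a vertex read distinct letters, so a path is non-backtracking if and only if it reads a reduced word. Reading closed paths identifies the fundamental group of $\Gamma$ with a subgroup $H\le\mathbf F$, defined up to conjugacy, of rank $1-|V|+|E|$.

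**Definition 1.2.** Let $X$ be a finite set. A function $h\colon 2^X\to\mathbb R$ is a **polymatroid** if $h(\emptyset)=0$, $h$ is increasing under inclusion, and
$$h(U)+h(U')\ge h(U\cup U')+h(U\cap U')\qquad\text{for all }U,U'\subseteq X.$$
It is **tight** if $h(X\setminus\{u\})=h(X)$ for all $u\in X$.

**Definition 1.3.** A **$\Gamma$-polymatroid** $h$ consists of a polymatroid $h^V$ on $V$ and a polymatroid $h^b$ on $E_b$ for each $b\in B$, such that
$$h^b(A')-h^b(A)\ \ge\ h^V(\phi(A'))-h^V(\phi(A))\tag{1.1}$$
for all $A\subseteq A'\subseteq E_b$ and $\phi\in\{\mathfrak s,\mathfrak t\}$. It is **vertex-tight** if $h^V$ is tight. Its **Euler characteristic** is
$$\chi(h):=h^V(V)-\sum_{b\in B}h^b(E_b).$$

**Theorem 1.4.** *Let $\Gamma$ be a Stallings core graph, $H\le \mathbf F$ its fundamental group, and $h$ a $\Gamma$-polymatroid. Suppose that one of the following holds:*

1. *$\operatorname{rk}(H)>1$;*
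2. *$H$ is generated by an element that is not a proper power in $\mathbf F$, and $h$ is vertex-tight.*

*Then for every $b\in B$ with $E_b\ne\emptyset$ there is $e\in E_b$ such that $\chi(h)\le -h^b(\{e\})$.*

This is [Sho1, Theorem 3.20], with the small addition that the label $b$ may be prescribed.

### Overview of the paper

Section 2 deduces from Theorem 1.4 the two forms in which it is applied in [Sho1]. Section 3, which does not depend on Section 2, contains the whole proof.

## 2. Two Other Forms of the Theorem

A polymatroid $h$ on $V$ is **$B$-invariant** if $h(\mathfrak s(A))=h(\mathfrak t(A))$ for all $b\in B$ and $A\subseteq E_b$.

**Corollary 2.1** ([Sho1, Theorem 1.7]). *Let $\Gamma$ and $H$ be as above, and let $h$ be a $B$-invariant polymatroid on $V$. Suppose that $\operatorname{rk}(H)>1$, or that $H$ is generated by a non-power and $h$ is tight. Then, for some $v\in V$,*
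$$h(V)-\sum_{b\in B}h(\mathfrak s(E_b))\le -h(\{v\}).$$

*Proof assuming Theorem 1.4.* Take $h^V:=h$ and $h^b(A):=h(\mathfrak s(A))$. Then (1.1) holds with equality. Apply the theorem and put $v:=\mathfrak s(e)$. ∎

**Remark 2.2.** In [Sho1, Appendix B], a connected core graph $\Gamma$ of rank greater than $1$ comes with an immersion $\eta$ into an arbitrary graph $\Omega$. There is a polymatroid $h^c$ on $\eta^{-1}(c)$ for every vertex or edge $c$ of $\Omega$, and (1.1) is required fiber by fiber. Theorem 1.4 covers this setting too. Label each edge $e$ by $\eta(e)$, let $B$ be the set of labels, and put
$$h^V(U):=\sum_{v\in V(\Omega)}h^v\big(U\cap\eta^{-1}(v)\big).$$
This gives a $\Gamma$-polymatroid with the same Euler characteristic and the same values on edges.

## 3. Proof of the Γ-Polymatroid Theorem

### Marginal values, tours and orders

For a polymatroid $h$ on $X$, the **marginal value** of $u\in X$ over $U\subseteq X$ is
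$$h(u\mid U):=h(U\cup\{u\})-h(U).$$
It is non-negative, and it vanishes when $u\in U$.

**Observation 3.1.**

(a) If $U\subseteq U'$, then $h(u\mid U)\ge h(u\mid U')$. Indeed, the right side is $0$ if $u\in U'$, and otherwise this is submodularity for $U\cup\{u\}$ and $U'$.

(b) (Chain rule.) If $u_1,\dots,u_k$ lists all of $X$, *possibly with repetitions*, then the sum $\sum_{i}h(u_i\mid\{u_1,\dots,u_{i-1}\})$ telescopes to $h(X)$.

**Definition 3.2.** A **tour** of $\Gamma$ is a closed path that crosses every edge at least once, in either direction, and reads a cyclically reduced word that is not a proper power.

**Lemma 3.3.** *A Stallings core graph whose fundamental group is non-cyclic, or is generated by a non-power, has a tour.*

**Lemma 3.4** (Magnus' order). *There is a total order on $\mathbf F$ such that $g<g'$ implies $c^{-1}gc<c^{-1}g'c$ for all $c\in\mathbf F$.*

Both lemmas are proved at the end of the section.

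### The chain rule along a tour

*Proof of Theorem 1.4 assuming Lemmas 3.3 and 3.4.* Fix a tour of length $n$, and index its positions and steps by $\mathbb Z/n$. Step $i$ goes from the vertex $v_{i-1}$ to the vertex $v_i$, crosses the edge $e_i\in E$, and reads the letter $a_i\in B\cup B^{-1}$. Let $I_b$ be the set of steps $i$ with $e_i\in E_b$.

**Step 1: heights.** Define the height of position $i$ to be the word that the tour reads when started there:
$$w_i:=a_{i+1}a_{i+2}\cdots a_{i+n}\in\mathbf F,\qquad\text{so that}\qquad w_i=a_i^{-1}w_{i-1}a_i .$$
The $n$ heights are the rotations of a cyclically reduced non-power, so they are distinct elements of $\mathbf F$. We compare them in the order of Lemma 3.4.

Put $(\sigma_i,\tau_i):=(i-1,i)$ if $a_i\in B$, and $(\sigma_i,\tau_i):=(i,i-1)$ otherwise. Then, for $i\in I_b$,
$$\mathfrak s(e_i)=v_{\sigma_i},\qquad \mathfrak t(e_i)=v_{\tau_i},\qquad w_{\tau_i}=b^{-1}w_{\sigma_i}b .$$
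The map $i\mapsto\sigma_i$ is injective on $I_b$, since two steps with the same value $k$ would give $a_ka_{k+1}=b^{-1}b$. Hence the heights $w_{\sigma_i}$ order $I_b$ totally. By conjugation invariance, the heights $w_{\tau_i}$ give the same order:
$$w_{\sigma_j}<w_{\sigma_i}\iff w_{\tau_j}<w_{\tau_i}\qquad(i,j\in I_b).\tag{3.1}$$

**Step 2: marginal values.** For each position $i$, and for each step $i\in I_b$, respectively, put
$$
\begin{aligned}
U_i&:=\{v_j : w_j<w_i\}, & \delta_i&:=h^V(v_i\mid U_i),\\
A_i&:=\{e_j : j\in I_b,\ w_{\sigma_j}<w_{\sigma_i}\}, & \varepsilon_i&:=h^b(e_i\mid A_i).
\end{aligned}
$$
The tour meets every vertex and every edge. So, by the chain rule for $h^V$ and for each $h^b$,
$$\chi(h)=\sum_i\delta_i-\sum_i\varepsilon_i.\tag{3.2}$$
By definition $\mathfrak s(A_i)\subseteq U_{\sigma_i}$, so (1.1) and Observation 3.1(a) give
$$\varepsilon_i\ \ge\ h^V\big(v_{\sigma_i}\mid \mathfrak s(A_i)\big)\ \ge\ \delta_{\sigma_i}.$$
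By (3.1) we also have $\mathfrak t(A_i)\subseteq U_{\tau_i}$, and in the same way $\varepsilon_i\ge\delta_{\tau_i}$. Thus, for every $i$,
$$\varepsilon_i\ \ge\ \max(\delta_{i-1},\delta_i).\tag{3.3}$$

**Step 3: some $\delta_i$ vanishes.** Suppose first that two positions carry the same vertex, and let $i$ be the higher of the two. Then $v_i\in U_i$, so $\delta_i=0$.

Otherwise $|V|=n\ge|E|$, so $\operatorname{rk}(H)\le1$, and $h^V$ is tight by hypothesis. The highest position $i$ has $U_i=V\setminus\{v_i\}$, so again $\delta_i=0$.

Shifting the indices, we may assume that $\delta_0=0$.

**Step 4: one step is left over.** Let $E_b\neq\emptyset$, and let $m\in\{1,\dots,n\}$ be the lowest step in $I_b$. Then $A_m=\emptyset$, so $\varepsilon_m=h^b(\{e_m\})$. By $\delta_0=0$ and (3.3),
$$\sum_i\delta_i=\sum_{i=1}^{m-1}\delta_i+\sum_{i=m+1}^{n}\delta_{i-1}\ \le\ \sum_{i\ne m}\varepsilon_i .$$
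Now (3.2) gives $\chi(h)\le-\varepsilon_m=-h^b(\{e_m\})$. ∎

### Existence of tours: proof of Lemma 3.3

The proof combines weak forms of two standard facts: the irreducibility of the non-backtracking walk (see [OW07]) and the periodicity lemma of Fine and Wilf [FW65]. We prove what we need directly.

*Proof.* If $H$ is generated by a non-power, then $\Gamma$ is a cycle, and going around it once is a tour. So assume that $\operatorname{rk}(H)>1$.

Let $D$ be the directed graph whose nodes are the oriented edges of $\Gamma$, with an arc $e\to f$ whenever $ef$ is a non-backtracking path. Every node has a successor, since all degrees in $\Gamma$ are at least $2$. Choose a strongly connected component $C$ of $D$ that no arc leaves. Every node of $C$ has a successor in $C$, and hence, by strong connectivity, a predecessor in $C$.

Let $W\subseteq V$ be the set of vertices at which members of $C$ end. Suppose that $e\in C$ ends at $u$. The reverse of $e$ ends in $W$, because $e$ has a predecessor in $C$. Every other oriented edge leaving $u$ is a successor of $e$, so it lies in $C$ and ends in $W$. As $\Gamma$ is connected, it follows that $W=V$ and that every edge has an orientation in $C$.

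Since $|E|>|V|$, some vertex has degree at least $3$. Choose $e\in C$ ending there, and two distinct successors $f,f'$ of $e$. Inside $C$, choose a walk $p$ from $f$ to $e$ that visits every node, and a walk $q$ from $f'$ to $e$. Regard them as closed paths in $\Gamma$, of lengths $\ell$ and $\ell'$, and put $N:=\ell'+2$. The closed path $p^Nq$ crosses every edge. It reads a cyclically reduced word $a_1\cdots a_n$, because $e\to f$ and $e\to f'$ are arcs. Its length is $n=N\ell+\ell'\le2(N-1)\ell$.

Suppose that this word is a proper power. Being cyclically reduced, it then has a period $d\le n/2\le(N-1)\ell$. Its first $N\ell$ letters also have period $\ell$. Using the two periods alternately,
$$a_{N\ell+1}=a_{N\ell+1-d}=a_{(N-1)\ell+1-d}=a_{(N-1)\ell+1}=a_1 .$$
But $a_1$ and $a_{N\ell+1}$ are read by $f$ and $f'$, which are distinct oriented edges leaving the same vertex. This contradiction shows that $p^Nq$ is a tour. ∎

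### Existence of the order: proof of Lemma 3.4

This is the classical construction based on the Magnus embedding [Mag35]; see [CR16, Chapter 3]. We include it for completeness.

*Proof.* Consider power series over $\mathbb Z$ in non-commuting variables $X_b$, for $b\in B$. Those with constant term $1$ form a group, so $b\mapsto1+X_b$ defines a homomorphism $\mu$ on $\mathbf F$. It is injective: if $g=b_1^{k_1}\cdots b_r^{k_r}$ with $r\ge1$, $b_i\ne b_{i+1}$ and $k_i\neq0$, then the coefficient of $X_{b_1}\cdots X_{b_r}$ in $\mu(g)$ is $k_1\cdots k_r\ne0$.

List the monomials in order of non-decreasing degree. Declare $g<g'$ if the first non-zero coefficient of $\mu(g')-\mu(g)$ is positive. This is a total order, as it compares coefficient sequences lexicographically. Multiplying a non-zero series, on either side, by a series with constant term $1$ does not change its homogeneous part of lowest degree. Hence conjugation preserves the order. ∎
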